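\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\eps{\varepsilon}
\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\Pb{\mathbb{P}}
\def\bg{\boldsymbol{g}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\polylog}{polylog}

\title[A short proof of the distinguishability threshold]{A short proof of the distinguishability threshold\\ for random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
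In the spherical random geometric graph $G(n,d,p)$, the vertices are $n$ random points of $\bS^{d-1}$, and two of them are adjacent when their inner product exceeds a threshold giving edge probability $p$. Hunter, Milojevi\'c and Sudakov proved that this graph is close to $G(n,p)$ in total variation when $d\gg n^3p^3(\log p^{-1})^3$ and $n^{-1/5}\polylog(n)\leq p\leq 1/3$. This confirms a conjecture of Bubeck, Ding, Eldan and R\'acz in that range. Du, Mao, Sun, Wu and Xu have established the conjecture in wider ranges.

We give a short, self-contained proof of the theorem of Hunter, Milojevi\'c and Sudakov, with explicit constants and for all $n^{-1/3}\leq p\leq 1/3$. It needs no truncation, no exceptional events and no asymptotics for spherical caps. All three factors of $p\log p^{-1}$ come from one elementary inequality, which bounds the barycenter of a subset of the sphere in terms of its measure.
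\end{abstract}

\maketitle

\section{Introduction}

In the binomial random graph $G(n,p)$, each pair of vertices is an edge with probability $p$, and different pairs do not interact. Many networks are instead shaped by hidden features of their vertices, with similar vertices tending to be adjacent. A basic model of this kind is the \emph{spherical random geometric graph} $G(n,d,p)$. To generate it, take independent uniform points $\bx_1,\dots,\bx_n\in\bS^{d-1}\subseteq\bR^d$ and declare $ij$ an edge if $\langle\bx_i,\bx_j\rangle\geq\tau$, where $\tau=\tau(d,p)$ is defined by $\Pb[\langle\bx_1,\bx_2\rangle\geq\tau]=p$.

The edges of $G(n,d,p)$ are dependent, but the dependence fades as $d$ grows, as Devroye, Gy\"orgy, Lugosi and Udina \cite{DGLU11} showed. One would like to know how large $d$ must be before no test can tell the two models apart. In other words, we ask when their total variation distance, given by $\TV(P,Q)=\frac12\sum_\omega|P(\omega)-Q(\omega)|$, is small. The following answer was proposed by Bubeck, Ding, Eldan and R\'acz \cite{BDER16}, with the logarithmic factor supplied by Liu, Mohanty, Schramm and Yang \cite{LMSY22}.

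\begin{conjecture}\label{conj:BDER}
The distance $\TV(G(n,p),G(n,d,p))$ tends to $0$ whenever $d\gg n^3p^3(\log p^{-1})^3$.
\end{conjecture}

The form of the bound is explained by triangles. Two neighbors of a vertex lie in a common cap, and so they are slightly more likely to be adjacent than a typical pair. A suitably centered triangle count detects this bias when $d\ll n^3p^3(\log p^{-1})^3$, see \cite{BDER16,LMSY22}. The conjecture asserts that nothing else does better.

For constant $p$, Conjecture~\ref{conj:BDER} was proved in \cite{BDER16}. Brennan, Bresler and Nagaraj \cite{BBN20} gave the first improved bounds for $p\to0$, and it was then shown in \cite{LMSY22} that $d\gg n^3p^2\polylog(n)$ suffices. The conjectured threshold was reached in 2026 by two independent groups. Hunter, Milojevi\'c and Sudakov \cite{HMS26} treated the range $n^{-1/5}\polylog(n)\leq p\leq 1/3$, by estimating the probability of each individual pseudorandom graph. Du, Mao, Sun, Wu and Xu \cite{DMSWX26a} treated $p\gtrsim n^{-2/3}/\log n$, by studying the posterior distribution of the points given the graph. They later reached $p\geq n^{-1+\delta}$, for any fixed $\delta>0$, using a cavity recursion \cite{DMSWX26b}. For the critical window and for other connection rules, see \cite{MW26} and \cite{MWX26,HL26}, respectively.

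The purpose of this paper is to give a simple proof of the following statement.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $n^{-1/3}\leq p\leq 1/3$. If $d\geq 900\,\eps^{-2}\,n^3p^3(\log p^{-1})^3$, then
\[\TV(G(n,p),G(n,d,p))\leq\eps.\]
\end{theorem}

This contains the main theorem of \cite{HMS26} (Theorem~1.2 there), with $C_\eps=900/\eps^2$ and a wider range of $p$. Indistinguishability in this range is already known from \cite{DMSWX26a}, so our contribution is the proof. The only outside results it uses are three textbook facts about entropy, recalled in Section~\ref{subsec:entropy}.

\subsection{Sketch of the proof}\label{subsec:sketch}
Let $h=p\log\frac1p+(1-p)\log\frac1{1-p}$ be the entropy of one edge, so that the threshold is $d\asymp n^3h^3$. We expose the vertices one at a time, and measure how far the neighborhood of the new vertex is from a binomial random set, given the graph $G$ seen so far. A Fourier expansion bounds this by a sum over sets of old vertices, in which the pairs dominate. The pair $ij$ contributes the mean square of $\bE[K(\bx_i,\bx_j)\,|\,G]$, where $K(\bx,\by)$ is the correlation between the caps centered at $\bx$ and $\by$. We prove the two estimates
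\begin{align}
K(\bx,\by)&=a\langle\bx,\by\rangle+O\big(\langle\bx,\by\rangle^2+1/d\big),\quad\text{where }0\leq a\leq 2h,\label{eqn:sketch_1}\\
\bE\Big[\bE\big[\langle\bx_i,\bx_j\rangle\,\big|\,G\big]^2\Big]&\leq 3h/d.\label{eqn:sketch_2}
\end{align}
There are $n$ steps, with at most $n^2$ pairs in each, so the total is of order $n^3\cdot h^2\cdot h/d$.

Both estimates rest on the same fact: learning a variable of entropy $H$ moves the expectation of a uniform point of $\bS^{d-1}$ by at most $2H/d$ in mean square. Applied to a single edge, this gives $a\leq 2h$. Applied to all edges at one vertex, with the other points frozen, it shows that the expectation of that point has squared length at most $2nh/d$ on average. The frozen points are nearly orthonormal, so this amount is shared among them, and \eqref{eqn:sketch_2} follows.

Let us describe what we take from earlier work. The expansion over vertices is due to Mao, Wu and Xu \cite[Lemma~5]{MWX26}, and builds on the chain rule arguments of \cite{BBN20,LMSY22}. The closest proof to ours is that of \cite{DMSWX26a}. It starts from the same expansion, handles large sets by Jensen's inequality as we do, and contains versions of both \eqref{eqn:sketch_1} and \eqref{eqn:sketch_2}. The idea of bounding the posterior mean by entropy also comes from that paper. Its expansions for sets of size three to five and its log-concavity arguments serve to reach smaller $p$, so we do not count their absence as a simplification. What we simplify are the two estimates themselves, which are needed in our range as well.

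In \cite{DMSWX26a}, the analogue of \eqref{eqn:sketch_1} is a Taylor expansion specific to caps, proved by interpolation. It applies only when $\langle\bx,\by\rangle$ is small, and so it comes with exceptional events and separate bounds for moderate and large inner products. Our estimate holds for all $\bx,\by$ and does not use the shape of the cap. The analogue of \eqref{eqn:sketch_2} is obtained there by treating the whole Gram matrix at once and comparing with the entropy of the whole graph. In our proof only one point is random, so nothing beyond the moments of one coordinate is required. This view of a vertex, as a uniform point in an intersection of caps and their complements, was used in \cite{LMSY22}.

\medskip\noindent
\textbf{Notation and conventions.} Logarithms are natural, and $h$ always denotes the entropy of one edge, so $h\leq\log 2<0.7$. We write $|\bv|$ for the Euclidean norm of a vector and $\|X\|_k=(\bE|X|^k)^{1/k}$ for a real random variable $X$. Throughout, $d\geq3$.

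\medskip\noindent
\textbf{Paper organization.} Section~\ref{sec:prelims} collects three classical lemmas, two of which are proved in the appendix. In Section~\ref{sec:main_estimate} we state a relative entropy bound and deduce Theorem~\ref{thm:main}. Section~\ref{sec:exposure} reduces this bound to \eqref{eqn:sketch_1} and \eqref{eqn:sketch_2}, which are proved in Section~\ref{sec:pairs}.

\section{Preliminaries}\label{sec:prelims}

\subsection{The sphere distribution}
We need one fact about a single projection of a uniform point, and one about a pair of projections.

\begin{lemma}\label{lemma:moments}
Let $\bz$ be uniform on $\bS^{d-1}$ and let $U=\langle\bu,\bz\rangle$ for a unit vector $\bu$. Then $\bE U^2=1/d$, and for all integers $k\geq1$ and all $t\in\bR$ we have
\[\|U\|_k^2\leq\|U^2\|_k\leq k/d\qquad\text{and}\qquad\bE e^{tU}\leq e^{t^2/(2d)}.\]
\end{lemma}

\begin{lemma}\label{lemma:two_projections}
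Let $\bz$ and $U$ be as above, and let $f$ be a bounded measurable function with $\bE f(U)=0$ and $\bE f(U)^2=1$. Set $a=d\,\big(\bE[Uf(U)]\big)^2$. Then, for all fixed $\bx,\by\in\bS^{d-1}$,
\[\Big|\bE\big[f(\langle\bx,\bz\rangle)f(\langle\by,\bz\rangle)\big]-a\langle\bx,\by\rangle\Big|\leq\langle\bx,\by\rangle^2+\frac1{d-1}.\]
\end{lemma}

Lemma~\ref{lemma:two_projections} is a consequence of the Funk--Hecke formula and Laplace's integral for Gegenbauer polynomials (see \cite[Chapter~2]{AH12}). The appendix gives a direct proof which assumes neither.

\subsection{Entropy}\label{subsec:entropy}
Let $H(Y)=-\sum_y\Pb[Y=y]\log\Pb[Y=y]$ denote the entropy of a random variable with finitely many values. Let $\KL(P\|Q)=\sum_\omega P(\omega)\log\frac{P(\omega)}{Q(\omega)}$ denote relative entropy. We use the following facts, which can be found in \cite{CT06}.
\begin{itemize}
\item \emph{Subadditivity:} $H(Y_1,\dots,Y_m)\leq H(Y_1)+\dots+H(Y_m)$.
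\item \emph{Chain rule:} $\KL(P_{X,Y}\|Q\times Q')=\KL(P_X\|Q)+\bE\KL(P_{Y|X}\|Q')$, where $P_{X,Y}$, $P_X$ and $P_{Y|X}$ are the joint, marginal and conditional laws of a pair $(X,Y)$.
\item \emph{Pinsker's inequality:} $2\TV(P,Q)^2\leq\KL(P\|Q)$.
\end{itemize}

The next lemma is our main tool. It is the spherical form of the level-1 inequality, also called Chang's lemma (see \cite{IMR14,OD14}).

\begin{lemma}\label{lemma:barycenter}
Let $\bz$ be uniform on $\bS^{d-1}$, and let $Y$ be a function of $\bz$ taking finitely many values. Then
\[\bE\Big[\big|\bE[\bz\,|\,Y]\big|^2\Big]\leq\frac{2H(Y)}{d}.\]
\end{lemma}
\begin{proof}
Fix a value $y$ with $q=\Pb[Y=y]>0$, and let $\bv=\bE[\bz\,|\,Y=y]$. By Jensen's inequality and Lemma~\ref{lemma:moments},
\[e^{d|\bv|^2}\leq\bE\big[e^{d\langle\bv,\bz\rangle}\,\big|\,Y=y\big]\leq q^{-1}\,\bE e^{d\langle\bv,\bz\rangle}\leq q^{-1}e^{d|\bv|^2/2}.\]
Hence $|\bv|^2\leq\frac2d\log q^{-1}$. Multiply by $q$ and sum over $y$.
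\end{proof}

\section{Relative entropy bound and the proof of Theorem~\ref{thm:main}}\label{sec:main_estimate}

We will deduce Theorem~\ref{thm:main} from the following estimate, which places no restriction on $p$.

\begin{proposition}\label{prop:main_prop}
For all $p\in(0,1)$ and $d\geq100n^2$, we have
\[\KL\big(G(n,d,p)\,\big\|\,G(n,p)\big)\leq200\,n^3\Big(\frac{h^3}{d}+\frac1{d^2}\Big).\]
\end{proposition}

The first term is the one predicted by Conjecture~\ref{conj:BDER}, while the second comes from the error in \eqref{eqn:sketch_1} and is smaller than $1/n$. The proof applies without change if the rule $\langle\bx_i,\bx_j\rangle\geq\tau$ is replaced by $\langle\bx_i,\bx_j\rangle\in I$, for any Borel set $I$ giving edge probability $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:main_prop}]
Write $D=n^3p^3(\log p^{-1})^3$. Since $p\geq n^{-1/3}$ and $\log p^{-1}\geq\log3>1$, we have $D\geq n^2$. Thus $d\geq900n^2$, and the proposition applies. Moreover, $h\leq p\log p^{-1}+p\leq2p\log p^{-1}$, so $n^3h^3\leq8D$. Finally, $n^3/d\leq n\leq D$. By Pinsker's inequality,
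\[2\TV(G(n,p),G(n,d,p))^2\leq\frac{200(8D+D)}{d}\leq2\eps^2.\qedhere\]
\end{proof}

\section{Vertex exposure}\label{sec:exposure}

From now on we assume that $d\geq100n^2$. Let $A_{ij}$ be the indicator of the edge $ij$ in $G(n,d,p)$, and let $G_m$ be the subgraph induced on $[m]=\{1,\dots,m\}$. Define
\[f(t)=\frac{\mathbf 1_{t\geq\tau}-p}{\sqrt{p(1-p)}}\qquad\text{and}\qquad K(\bx,\by)=\bE_{\bz}\big[f(\langle\bx,\bz\rangle)f(\langle\by,\bz\rangle)\big],\]
where $\bz$ is uniform on $\bS^{d-1}$. By the choice of $\tau$, the variable $f(\langle\bx,\bz\rangle)$ has mean $0$ and variance $1$ for every fixed unit vector $\bx$. We abbreviate $\rho=\langle\bx_1,\bx_2\rangle$ and $K_{12}=K(\bx_1,\bx_2)$.

Our starting point is the expansion of \cite{MWX26}, which we prove for completeness.

\begin{lemma}\label{lemma:exposure}
We have
\[\KL\big(G(n,d,p)\,\big\|\,G(n,p)\big)\leq\sum_{m=2}^{n-1}\bigg(\binom m2\bE\Big[\bE[K_{12}\,|\,G_m]^2\Big]+\sum_{k=3}^m\binom mk\bE\big[K_{12}^k\big]\bigg).\]
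\end{lemma}
\begin{proof}
Let $P_m$ be the conditional law of $(A_{1,m+1},\dots,A_{m,m+1})$ given $G_m$, and let $Q_m$ be the law of $m$ independent Bernoulli$(p)$ variables. By the chain rule, the left-hand side equals $\sum_{m=1}^{n-1}\bE\KL(P_m\|Q_m)$.

The functions $\chi_S(b)=\prod_{i\in S}\frac{b_i-p}{\sqrt{p(1-p)}}$, for $S\subseteq[m]$, form an orthonormal basis of $L^2(Q_m)$. The inequality $\log t\leq t-1$ and Parseval's identity give
\[\KL(P_m\|Q_m)\leq\bE_{Q_m}\big[(P_m/Q_m)^2\big]-1=\sum_{\varnothing\neq S\subseteq[m]}\big(\bE_{P_m}\chi_S\big)^2.\]
The point $\bx_{m+1}$ is independent of $\bx_1,\dots,\bx_m$, which determine $G_m$. Averaging over it first, we get
\[\bE_{P_m}\chi_S=\bE[\eta_S\,|\,G_m],\qquad\text{where}\qquad\eta_S=\bE_{\bz}\prod_{i\in S}f(\langle\bx_i,\bz\rangle).\]
If $|S|=1$, then $\eta_S=0$. If $S=\{i,j\}$, then $\eta_S=K(\bx_i,\bx_j)$, and by symmetry all pairs contribute equally in expectation. If $|S|=k\geq3$, we drop the conditioning using Jensen's inequality. With $\bz'$ an independent copy of $\bz$, this yields
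\[\bE\Big[\bE[\eta_S\,|\,G_m]^2\Big]\leq\bE\big[\eta_S^2\big]=\bE_{\bz,\bz'}\prod_{i\in S}\bE_{\bx_i}\big[f(\langle\bx_i,\bz\rangle)f(\langle\bx_i,\bz'\rangle)\big]=\bE\big[K(\bz,\bz')^k\big]=\bE\big[K_{12}^k\big].\qedhere\]
\end{proof}

We now state \eqref{eqn:sketch_1} and \eqref{eqn:sketch_2} precisely, and show that they finish the proof.

\begin{lemma}\label{lemma:caps}
There is a number $a\in[0,2h]$ such that $|K_{12}-a\rho|\leq\rho^2+2/d$ always holds.
\end{lemma}

\begin{lemma}\label{lemma:posterior}
For $2\leq m\leq n$, we have $\bE\big[\bE[\rho\,|\,G_m]^2\big]\leq3h/d$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main_prop} assuming Lemmas~\ref{lemma:caps} and~\ref{lemma:posterior}]
Let $R=K_{12}-a\rho$. By Lemmas~\ref{lemma:moments} and~\ref{lemma:caps}, for every integer $k\geq2$ we have
\[\|R\|_k\leq\frac{k+2}{d}\leq\frac{2k}{d}\qquad\text{and}\qquad\|K_{12}\|_k\leq2h\sqrt{\frac kd}+\frac{2k}{d}\leq2k\Big(\frac h{\sqrt d}+\frac1d\Big).\]
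Fix $2\leq m<n$. For the pairs, Jensen's inequality and Lemma~\ref{lemma:posterior} give
\begin{equation}\label{eqn:pairs}
\binom m2\bE\Big[\bE[K_{12}\,|\,G_m]^2\Big]\leq n^2\Big(a^2\,\bE\big[\bE[\rho\,|\,G_m]^2\big]+\|R\|_2^2\Big)\leq16n^2\Big(\frac{h^3}{d}+\frac1{d^2}\Big).
\end{equation}
For the larger sets, let $\delta=6n(h/\sqrt d+1/d)$. Since $h<0.7$ and $n/\sqrt d\leq1/10$, we have $\delta\leq1/2$. Using $\binom mk\leq(3n/k)^k$, we obtain
\begin{equation}\label{eqn:larger_sets}
\sum_{k=3}^m\binom mk\bE\big[K_{12}^k\big]\leq\sum_{k\geq3}\delta^k\leq2\delta^3\leq1728\,n^3\Big(\frac{h^3}{d^{3/2}}+\frac1{d^3}\Big)\leq173\,n^2\Big(\frac{h^3}{d}+\frac1{d^2}\Big).
\end{equation}
Substituting \eqref{eqn:pairs} and \eqref{eqn:larger_sets} into Lemma~\ref{lemma:exposure} and summing over $m$ completes the proof.
\end{proof}

\section{Bounding the contribution of a pair}\label{sec:pairs}

It remains to prove Lemmas~\ref{lemma:caps} and~\ref{lemma:posterior}. Each is an application of Lemma~\ref{lemma:barycenter}, first to one edge and then to all edges at a vertex.

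\begin{proof}[Proof of Lemma~\ref{lemma:caps}]
Let $U=\langle\bu,\bz\rangle$ for a fixed unit vector $\bu$. By Lemma~\ref{lemma:two_projections}, the stated inequality holds with $a=d\,(\bE[Uf(U)])^2$, so we only need to bound $a$. The variable $Y=\mathbf 1_{U\geq\tau}$ has entropy $h$, and $f(U)$ is a function of $Y$ with second moment $1$. By the Cauchy--Schwarz inequality and Lemma~\ref{lemma:barycenter},
\[a=d\,\Big(\bE\big[f(U)\,\bE[U\,|\,Y]\big]\Big)^2\leq d\,\bE\Big[\bE[U\,|\,Y]^2\Big]\leq d\,\bE\Big[\big|\bE[\bz\,|\,Y]\big|^2\Big]\leq2h.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:posterior}]
Let $Z=(\bx_2,\dots,\bx_m)$, $Y=(A_{12},\dots,A_{1m})$ and $\bv=\bE[\bx_1\,|\,Z,Y]$. For any fixed value of $Z$, the point $\bx_1$ is uniform, and $Y$ is a function of $\bx_1$ consisting of $m-1$ Bernoulli$(p)$ bits. By subadditivity its entropy is at most $(m-1)h$, so Lemma~\ref{lemma:barycenter} gives
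\begin{equation}\label{eqn:v_is_short}
\bE\big[|\bv|^2\,\big|\,Z\big]\leq\frac{2(m-1)h}{d}.
\end{equation}

Let $\Lambda$ be the largest eigenvalue of $\sum_{j=2}^m\bx_j\bx_j^T$, or equivalently of the Gram matrix of $\bx_2,\dots,\bx_m$. Bounding the off-diagonal part of the Gram matrix by its Frobenius norm, we find
\begin{equation}\label{eqn:gram}
\bE\Lambda\leq1+\bE\Big[\Big(\sum_{i\neq j}\langle\bx_i,\bx_j\rangle^2\Big)^{1/2}\Big]\leq1+\frac m{\sqrt d}\leq\frac32.
\end{equation}

The pair $(Z,Y)$ determines $G_m$, and hence $\bE[\langle\bx_1,\bx_j\rangle\,|\,G_m]=\bE[\langle\bv,\bx_j\rangle\,|\,G_m]$ for $2\leq j\leq m$. By symmetry and Jensen's inequality,
\[(m-1)\,\bE\Big[\bE[\rho\,|\,G_m]^2\Big]=\sum_{j=2}^m\bE\Big[\bE\big[\langle\bx_1,\bx_j\rangle\,\big|\,G_m\big]^2\Big]\leq\bE\sum_{j=2}^m\langle\bv,\bx_j\rangle^2\leq\bE\big[\Lambda|\bv|^2\big].\]
Since $\Lambda$ depends only on $Z$, \eqref{eqn:v_is_short} and \eqref{eqn:gram} bound the right-hand side by $3(m-1)h/d$.
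\end{proof}

\appendix
\section{Proof of Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lemma:moments}]
Write $\bz=\bg/|\bg|$, where $\bg$ is a standard Gaussian vector in $\bR^d$. Then $|\bg|$ is independent of $\bz$, and so
\[1\cdot3\cdots(2k-1)=\bE\langle\bu,\bg\rangle^{2k}=\bE|\bg|^{2k}\cdot\bE U^{2k}\geq d^k\,\bE U^{2k},\]
by Jensen's inequality, with equality for $k=1$. By the AM--GM inequality, the left-hand side is at most $k^k$. Thus $\|U\|_k^2\leq\|U\|_{2k}^2=\|U^2\|_k\leq k/d$. The display also shows that the even moments of $U$ are at most those of a centered Gaussian of variance $1/d$. The odd moments vanish, so comparing power series gives $\bE e^{tU}\leq e^{t^2/(2d)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:two_projections}]
We use a classical argument from the theory of Lancaster expansions \cite{Lan58}. Let $U=\langle\bx,\bz\rangle$, $V=\langle\by,\bz\rangle$ and $r=\langle\bx,\by\rangle$. Splitting $\by$ and $\bz$ into components parallel and orthogonal to $\bx$, we can write
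\[V=rU+\sqrt{(1-r^2)(1-U^2)}\;\xi,\]
where $\xi$ is independent of $U$ and is distributed as a coordinate of a uniform point of $\bS^{d-2}$. The odd moments of $\xi$ vanish. So, by the binomial theorem, $\bE[V^k\,|\,U]$ is a polynomial in $U$ of degree at most $k$, in which the coefficient of $U^k$ is
\[\lambda_k=\sum_j\binom k{2j}r^{k-2j}(-1)^j(1-r^2)^j\,\bE\xi^{2j}=\bE\big[w^k\big],\qquad\text{where }w=r+\mathrm{i}\sqrt{1-r^2}\,\xi.\]
We have $\lambda_1=r$. Since $|w|\leq1$, for all $k\geq2$ we also have $|\lambda_k|\leq\bE|w|^2\leq r^2+\frac1{d-1}$.

Let $q_0(t)=1$, $q_1(t)=\sqrt d\,t$, $q_2(t),\dots$ be the orthonormal polynomials for the common law of $U$ and $V$. They form a basis of $L^2$, as this law has bounded support. By the above, $\bE[q_k(V)\,|\,U]$ equals $\lambda_kq_k(U)$ plus a polynomial of degree less than $k$. Therefore $\bE[q_\ell(U)q_k(V)]$ equals $\lambda_k$ for $\ell=k$ and vanishes for $\ell>k$. Exchanging $\bx$ and $\by$ shows that it vanishes for $\ell<k$ as well.

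Finally, expand $f=\sum_kc_kq_k$ in $L^2$. Then $c_0=0$, $c_1^2=a$ and $\sum_kc_k^2=1$, and hence
\[\big|\bE[f(U)f(V)]-ar\big|=\Big|\sum_{k\geq2}c_k^2\lambda_k\Big|\leq r^2+\frac1{d-1}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH12} K.~Atkinson and W.~Han, \emph{Spherical harmonics and approximations on the unit sphere: an introduction}, Lecture Notes in Mathematics 2044, Springer, 2012.

\bibitem{BBN20} M.~Brennan, G.~Bresler and D.~Nagaraj, Phase transitions for detecting latent geometry in random graphs, \emph{Probab. Theory Related Fields} 178 (2020), 1215--1289.

\bibitem{BDER16} S.~Bubeck, J.~Ding, R.~Eldan and M.~Z.~R\'acz, Testing for high-dimensional geometry in random graphs, \emph{Random Structures Algorithms} 49 (2016), 503--532.

\bibitem{CT06} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem{DGLU11} L.~Devroye, A.~Gy\"orgy, G.~Lugosi and F.~Udina, High-dimensional random geometric graphs and their clique number, \emph{Electron. J. Probab.} 16 (2011), 2481--2508.

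\bibitem{DMSWX26a} H.~Du, C.~Mao, N.~Sun, Y.~Wu and J.~Xu, Resolution of the detection threshold conjecture for random geometric graphs in the $d>n$ regime, arXiv:2607.02013, 2026.

\bibitem{DMSWX26b} H.~Du, C.~Mao, N.~Sun, Y.~Wu and J.~Xu, Sharp detection thresholds for random geometric graphs with polynomial average degrees, arXiv:2610.08517, 2026.

\bibitem{HL26} D.~Huang and S.~Li, Detecting random geometric graphs with general kernel, arXiv:2610.12765, 2026.

\bibitem{HMS26} Z.~Hunter, A.~Milojevi\'c and B.~Sudakov, Distinguishability threshold for random geometric graphs, arXiv:2607.22480, 2026.

\bibitem{IMR14} R.~Impagliazzo, C.~Moore and A.~Russell, An entropic proof of Chang's inequality, \emph{SIAM J. Discrete Math.} 28 (2014), 173--176.

\bibitem{Lan58} H.~O.~Lancaster, The structure of bivariate distributions, \emph{Ann. Math. Statist.} 29 (1958), 719--736.

\bibitem{LMSY22} S.~Liu, S.~Mohanty, T.~Schramm and E.~Yang, Testing thresholds for high-dimensional sparse random geometric graphs, \emph{Proceedings of the 54th ACM Symposium on Theory of Computing}, 2022; arXiv:2111.11316.

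\bibitem{MW26} C.~Mao and T.~L.~H.~Wee, Optimal detection of geometry in random graphs and kernel matrices at critical thresholds, arXiv:2610.15272, 2026.

\bibitem{MWX26} C.~Mao, Y.~Wu and J.~Xu, Random geometric graphs with smooth kernels: sharp detection threshold and a spectral conjecture, arXiv:2602.14998, 2026.

\bibitem{OD14} R.~O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
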